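\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\nat}{\natural}
\newcommand{\ten}{\circledast}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

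\begin{document}

\title[Linear Functions as Dependent Right Adjoints]{Linear Functions as Dependent Right Adjoints\\
Denotational Semantics for Linear Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear Homotopy Type Theory (LHoTT) extends homotopy type theory with a modality, a tensor product, a unit and a linear function type. Riley designed it as a language for parametrised spectra, and it has been an open problem to show that parametrised spectra carry a model. We construct such a model. It is a category with families in which the linear type formers commute strictly with substitution, satisfy their computation rules, and preserve univalent universes.

Following the treatment of ticks by Mannaa, M{\o}gelberg and Veltri, we obtain the tensor of contexts by left Kan extension, and the linear function type as an internally indexed family of dependent right adjoints. For these adjoints to produce types one needs every type to be flat, and the usual categories of spectra do not provide this. We give each coordinate of a symmetric spectrum its own simplicial direction and impose the sheaf condition of the Schanuel topos. Every object is then flat. The outcome is a type-theoretic model topos that is also a symmetric monoidal model category, and that presents the external smash product over arbitrary base spaces.
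\end{abstract}

\maketitle

\section*{Introduction}

Homotopy type theory~\cite{hottbook} can be interpreted in every Grothendieck $\infty$-topos~\cite{Shulman}. A particular $\infty$-topos often has structure that this common language cannot express, and several extensions of the type theory have been designed to reach such structure. Each of them needs a new model construction, because the added rules impose equations where the $\infty$-topos supplies only coherent homotopies.

This paper concerns the $\infty$-topos $\PSp$ of \emph{parametrised spectra}, whose objects are spaces equipped with a family of spectra. Riley, Finster and Licata~\cite{RFL} introduced a modality $\nat$ for the operation that keeps the space and discards the spectra. Riley~\cite{Riley} added a tensor type for the smash product, a type $\sph$ for the sphere spectrum, and a linear function type $\multimap$. The resulting system is known as Linear Homotopy Type Theory (LHoTT). Its contexts are \emph{bunched}: they are built from both the cartesian product and the tensor, nested to any depth. It has been used for synthetic stable homotopy theory~\cite{Riley} and proposed as a basis for quantum programming~\cite{Monadology}.

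To our knowledge the intended interpretation of LHoTT in parametrised spectra has not been constructed. There are good point-set models for $\PSp$ as an $\infty$-topos, and good point-set models for its smash product, but the type theory needs both in one category. The most recent progress is by Sati and Schreiber~\cite{SatiSchreiber}. They construct a model category of local systems of chain complexes that is monoidal when the base spaces are $1$-types, and propose it as a candidate semantics for the multiplicative fragment.

Our starting point is the model of Clocked Type Theory by Mannaa, M{\o}gelberg and Veltri~\cite{MMV}. There, extending a context with a tick is not comprehension by any type. They model it by a left adjoint on a presheaf category, obtained by Kan extension, and they model abstraction over ticks by a \emph{dependent right adjoint}~\cite{DRA}. Since the operation is indexed by a clock of the type theory, they work in the slice over the object of clocks. Linear abstraction has the same form. The operation $\Gamma\mapsto\Gamma\otimes A$ is not a comprehension, the type $A\multimap C$ should be its dependent right adjoint, and the index $A$ is internal to the type theory. We take $\otimes$ to be a Kan extension, namely Day convolution, and we slice over the object that classifies $A$.

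The new difficulty is homotopical. Types are fibrations, so $-\otimes A$ must preserve trivial cofibrations for every type $A$, including $\Pi$-types and universes. We have little control over these objects, so we ask for \emph{all} objects to be flat. This is a strong demand on the unit $I$. If $U\subseteq I$ is a pointed subobject, then $U\otimes(I/U)\to I/U$ is the zero map, so it can be monic only if $U\otimes (I/U)$ vanishes. In symmetric spectra this already fails for the positive part of the sphere spectrum.

We make two changes to symmetric spectra. First, the $n$-th space has $n$ additional simplicial directions, one for each suspension coordinate. The only non-zero subobjects of the unit are then its truncations. Second, we impose a sheaf condition with respect to fresh coordinates, which makes these truncations dense. We prove that every sheaf is flat and that passing to sheaves does not change the homotopy theory.

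Theorem~\ref{thm:topos} states that the sheaves form a type-theoretic model topos and a symmetric monoidal model category presenting $\PSp$. Theorem~\ref{thm:main} states that they model all the linear type formers, with nested pattern matching and univalent universes. As is usual for models of homotopy type theory, a model here means a category with families (CwF) with strictly stable operations. We spell these out in Section~\ref{sec:lhott}. We do not carry out the induction that translates Riley's named syntax into this variable-free form.

\subsection*{Overview}

Section~\ref{sec:lhott} defines models of LHoTT. Section~\ref{sec:presheaf} introduces the presheaf category and relates it to $\PSp$. Section~\ref{sec:sheaf} introduces the sheaf condition and proves flatness, and Section~\ref{sec:topos} constructs the model structure. Sections~\ref{sec:dra} and~\ref{sec:tensor} provide the structure needed for linear function types and tensor types, and Section~\ref{sec:universes} shows that it preserves smallness. Section~\ref{sec:interp} assembles the model. Section~\ref{sec:conclusion} discusses what remains open.

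\subsection*{Related work}

Riley, Finster and Licata~\cite{RFL} describe a model of the modality in parametrised pointed types, in which some of the required equations hold only up to paths. For the non-linear part of our model we rely on Shulman~\cite{Shulman} and Lumsdaine and Shulman~\cite{LS}, and for coherence on the local universes of Lumsdaine and Warren~\cite{LW}. Day convolution is the standard semantics of bunched type systems~\cite{OHearn}. Sch\"opp and Stark~\cite{SS} model an extensional bunched dependent type theory in the Schanuel topos.

Point-set models of parametrised spectra are developed in~\cite{MaySigurdsson,HSSpar,BM}. These works do not address the interpretation of type theory. The closest antecedent of our flatness result is due to Sagave and Schwede~\cite{SagaveSchwede}. They show that the convolution products of $\mathcal I$-spaces and of tame $\mathcal M$-spaces preserve all weak equivalences, and that every presentably symmetric monoidal $\infty$-category has a model with this property. We owe to their work the idea that a Schanuel sheaf condition makes convolution homotopical. Here it has to be combined with right properness, local cartesian closure and universes. Multisimplicial levels permuted by the symmetric groups are familiar from the $K$-theory spectrum~\cite{GH}.

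\section{Linear Homotopy Type Theory}
\label{sec:lhott}

Riley's syntax records the tree structure of a context by colouring its variables. In a CwF the colours are replaced by the structure maps of a monoidal category. This section gives our rendering of his rules in that form. We write $\Gamma.A$ for comprehension and $\Tm(\Gamma,A)$ for the set of terms.

\subsection{Bunched contexts}

\begin{defi}\label{def:bunched}
A \emph{bunched structure} on a category with finite limits consists of the following.
\begin{enumerate}
\item An endofunctor $\nat$ with natural maps $\pi:\Gamma\to\nat\Gamma$ and $\zeta:\nat\Gamma\to\Gamma$ such that $\pi\zeta=\id$. An object is \emph{dull} if $\pi$ is invertible at it.
\item A symmetric monoidal structure $(\otimes,I)$ for which $\nat$ is a symmetric monoidal functor to the dull objects with their cartesian product.
\end{enumerate}
We require that for all maps $B\to\nat X$ and $C\to\nat Y$ of dull objects, the canonical map
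\[
(X\times_{\nat X}B)\otimes(Y\times_{\nat Y}C)\to (X\otimes Y)\times_{\nat X\times\nat Y}(B\times C)
\]
is invertible.
\end{defi}

The functor $\nat$ is both a reflection and a coreflection onto the dull objects. For $X$ and $Y$ over a dull object $B$ we put
\[
X\otimes_BY=(X\otimes Y)\times_{B\times B}B .
\]
This is a symmetric monoidal structure on the slice over $B$, with unit $I\times B$, and it is preserved by pullback along maps of dull objects. A \emph{split} of a context $\Gamma$ is a map $\Gamma\to\Gamma_1\otimes_{\nat\Gamma}\Gamma_2$ over $\nat\Gamma$, where $\nat\Gamma_1=\nat\Gamma_2=\nat\Gamma$.

\subsection{Types}

For a type $A$ over $\nat\Gamma$, write $\Gamma\otimes A$ for the context $\Gamma\otimes_{\nat\Gamma}(\nat\Gamma.A)$. The formation rules are
\[
\frac{\nat\Gamma\vdash A}{\Gamma\vdash\nat A}
\qquad
\frac{\nat\Gamma\vdash A\quad\ \Gamma\otimes A\vdash C}{\Gamma\vdash A\multimap C}
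\qquad
\frac{\nat\Gamma\vdash A\quad\ \nat(\nat\Gamma.A)\vdash A'}{\Gamma\vdash A\ten A'}
\qquad
\frac{}{\Gamma\vdash\sph}
\]
where $\ten$ distinguishes the tensor type from the tensor of contexts. The first two type formers are dependent right adjoints, meaning that they come with bijections
\begin{equation}\label{eq:dra}
\Tm(\nat\Gamma,A)\cong\Tm(\Gamma,\nat A),
\qquad
\Tm(\Gamma\otimes A,C)\cong\Tm(\Gamma,A\multimap C).
\end{equation}
These encode introduction, elimination, $\beta$ and $\eta$. For example, to apply a linear function over $\Gamma_1$ to an argument over $\Gamma_2$, one transposes the function and substitutes along $\Gamma\to\Gamma_1\otimes_{\nat\Gamma}\Gamma_2\to\Gamma_1\otimes A$. The other two type formers come with constructors, which are maps over $\Gamma$:
\begin{equation}\label{eq:constructors}
\mathsf{pair}:\Gamma\times_{\nat\Gamma}\bigl((\nat\Gamma.A)\otimes A'\bigr)\to\Gamma.(A\ten A'),
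\qquad
\mathsf{unit}:\Gamma\times I\to\Gamma.\sph .
\end{equation}

\subsection{Patterns}

The types $A\ten A'$ and $\sph$ are eliminated by pattern matching, and patterns may be nested. A \emph{pattern} for a type $A$ over $\Gamma$ is a map $P\to\Gamma.A$ together with a derivation by the following clauses.
\begin{enumerate}
\item[(P1)] The identity is a pattern for $A$, and $\mathsf{unit}$ is a pattern for $\sph$.
\item[(P2)] Patterns $p:P\to\Gamma.A$ and $p':P'\to P.A'[p]$ give a pattern $P'\to\Gamma.A.A'$ for the $\Sigma$-type.
\item[(P3)] A pattern for $A$, followed by reflexivity, is a pattern for $\Sigma_{x,y:A}\,x=y$.
\item[(P4)] A pattern $p:P\to\nat\Gamma.A$ gives a pattern $\Gamma\times_{\nat\Gamma}\nat p$ for $\nat A$.
\item[(P5)] Patterns $p:P\to\nat\Gamma.A$ and $p':P'\to\nat P.A'[\nat p]$ induce a map $q:P\otimes_{\nat P}P'\to(\nat\Gamma.A)\otimes A'$, and $\mathsf{pair}\circ(\Gamma\times_{\nat\Gamma}q)$ is a pattern for $A\ten A'$.
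\end{enumerate}
Patterns for the unitors arise from (P5) with $\mathsf{unit}$ on one side, since $I\otimes P\cong P$. Pulling back a pattern along a substitution gives a pattern of the same shape.

\begin{defi}\label{def:model}
A \emph{model of LHoTT} is a CwF with $\Sigma$-, $\Pi$- and identity types and a bunched structure on its contexts, together with the four type formers above, the bijections~\eqref{eq:dra}, the constructors~\eqref{eq:constructors}, and the following operation. For a pattern $p:P\to\Gamma.A$, a type $C$ over $\Gamma.A$ and $c\in\Tm(P,C[p])$, there is a term $\mathsf{match}_p(c)\in\Tm(\Gamma.A,C)$ with $\mathsf{match}_p(c)[p]=c$. All these operations must commute strictly with substitution in $\Gamma$.
\end{defi}

\subsection{Parametrised spectra}

For an $\infty$-category $\mathcal C$, let $\Fam(\mathcal C)$ have as objects the pairs of a space $B$, called the base, and a functor $E:B\to\mathcal C$. A morphism is a map $f:B\to B'$ with a transformation $E\to E'f$. Limits are computed first on bases and then on fibres. The $\infty$-category $\PSp=\Fam(\Sp)$ is an $\infty$-topos~\cite{Hoyois}. We identify a space with the zero family over it.

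The \emph{external smash product} of $(B,E)$ and $(C,F)$ is the family $E_b\wedge F_c$ over $B\times C$. It preserves colimits in each variable. For two objects over a space $B$, its pullback along the diagonal of $B$ is the \emph{fibrewise smash product}, which commutes with change of $B$.

\section{A presheaf category}
\label{sec:presheaf}

A \emph{degree} is a pair $(S;k)$ of a finite set $S$ of coordinates and a function $k:S\to\mathbb N$. The objects of the category $\D$ are the degrees and a zero object $0$. A non-zero morphism $(S;k)\to(S';k')$ consists of
\begin{itemize}
\item an injection $\iota:S\to S'$,
\item a monotone map $[k'_{\iota i}]\to[k_i]$ for each $i\in S$, and
\item a monotone surjection $[k'_j]\to[1]$ for each $j\in S'\setminus\iota S$.
\end{itemize}
To compose two such morphisms, compose the injections and the monotone maps. If one of the maps that should be surjective becomes constant, the composite is the zero morphism. Disjoint union makes $\D$ symmetric monoidal, with $0\otimes c=0$. We replace $\D$ by a countable skeleton when sizes matter.

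Let $\PSh=\sSet^{\D}$, and write $yc=\D(c,-)$. An \emph{element} of a presheaf $X$ is a simplex of some $X(c)$. For fixed $S$, the elements of the $X(S;k)$ form a multisimplicial set $X(S)$ with $|S|+1$ directions. A presheaf is \emph{discrete} if it takes values in sets, so that a general presheaf is a simplicial object $[n]\mapsto X_n$ in discrete ones.

We identify simplicial sets with constant presheaves, and define $\nat X=X(0)$. Since $0$ is a zero object, $\nat X$ is a natural retract of $X$. We call it the \emph{base}, and call $X$ \emph{reduced} if its base is a point. A discrete presheaf $X$ is the coproduct of its fibres $X_b$ for $b\in X(0)$, and these are reduced.

Write $\odot$ for Day convolution, the left Kan extension of $X(c)\times Y(d)$ along the tensor of $\D$. Its unit is $I=y(\emptyset)$. A map $X\odot Y\to Z$ is a natural family $X(c)\times Y(d)\to Z(c\otimes d)$. If $X$ and $Y$ are reduced, this amounts to a point $z$ of $Z(0)$ and a natural family of pointed maps $X(c)\wedge Y(d)\to Z_z(c\otimes d)$. Hence $X\odot Y$ is then reduced, and for discrete $X$ and $Y$ the fibres of $X\odot Y$ are given by
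\begin{equation}\label{eq:fibres}
X\odot Y=\coprod_{(b,c)\in X(0)\times Y(0)}X_b\odot Y_c .
\end{equation}

\subsection{The diagonal}

Let $S^1=\Delta^1/\partial\Delta^1$. Its simplices other than the base point are the surjections onto $[1]$. A reduced presheaf is therefore a family of pointed multisimplicial sets $X(S)$, functorial in bijections, with associative, unital and equivariant maps
\begin{equation}\label{eq:structure}
X(R;k|_R)\wedge\bigwedge_{j\in S\setminus R}S^1_{k_j}\longrightarrow X(S;k)\qquad(R\subseteq S).
\end{equation}
Taking the diagonal of each $X(S)$ gives a symmetric spectrum $\delta X$.

\begin{lem}\label{lem:diagonal}
The functor $\delta$ from reduced presheaves to symmetric spectra is strong symmetric monoidal, and it preserves and reflects monomorphisms. It has a right adjoint $h$ given by $(hA)(S;k)=\Map(\prod_{i}\Delta^{k_i},A(S))$. Both functors preserve levelwise weak equivalences, and the counit is one.
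\end{lem}

\begin{proof}
Consider first families $X(S)$ without structure maps. They have a tensor product whose value at $S$ is the wedge, over decompositions $S=R\sqcup R'$, of the smash products of $X(R)$ and $Y(R')$. The diagonal is a strong symmetric monoidal functor from these to symmetric sequences, with right adjoint given by the stated formula. Reduced presheaves are the modules over the commutative monoid $I$, with $\odot$ their tensor product, and $\delta I$ is the sphere spectrum. So the adjunction and the monoidal structure pass to modules.

Every multidegree is a retract of a diagonal one, so $\delta$ reflects monomorphisms. Diagonals preserve levelwise weak equivalences. The inclusion of constant maps $A(S)\to(hA)(S;k)$ is a homotopy equivalence, natural in $k$. Hence $h$ preserves levelwise weak equivalences, and the counit has at each $S$ a section that is a weak equivalence.
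\end{proof}

We use the following facts about symmetric spectra of simplicial sets~\cite[Sections 3 and 5]{HSS}.
\begin{enumerate}
\item[(S1)] The stable model structure is right proper. It presents $\Sp$ as a reflective localisation $L$ of the homotopy theory of level equivalences, with the $\Omega$-spectra as local objects.
\item[(S2)] A map inducing isomorphisms on the groups $\colim_n\pi_{m+n}A(n)$ is a stable equivalence. In particular $A\vee A'\to A\times A'$ is one.
\item[(S3)] Let $L_SA=\colim_{R\subsetneq S}A(R)\wedge S^{S\setminus R}$. Call $A\to A'$ a \emph{flat cofibration} if all maps $A(S)\cup_{L_SA}L_SA'\to A'(S)$ are injective, and call $A$ \emph{flat} if $*\to A$ is a flat cofibration. The pushout product of a flat cofibration with a monomorphism is a monomorphism. Smashing with a flat spectrum preserves stable equivalences.
\end{enumerate}
By the skeletal filtration, flat cofibrations are $S$-cofibrations in the terminology of~\cite{HSS}.

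\subsection{Realisation}

Let $\cP$ be the $\infty$-category of functors from $\D$ to spaces. It is the localisation of $\PSh$ at the levelwise weak equivalences.

\begin{prop}\label{prop:realisation}
There is a functor $\Lambda:\cP\to\PSp$ with a fully faithful right adjoint $H$, such that the following hold.
\begin{enumerate}
\item The base of $\Lambda X$ is $X(0)$. For a reduced presheaf $X$, we have $\Lambda X=L\delta X$.
\item $\Lambda$ preserves finite products, and pullbacks of the form $X\times_{HB}HA$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cP_*\subseteq\cP$ consist of the functors that send $0$ to a contractible space. The reflection $X\mapsto X/\nat X$ onto reduced presheaves preserves levelwise weak equivalences. Adjunctions between functors that preserve weak equivalences descend to localisations~\cite[Proposition 7.1.14]{Cisinski}, so $\cP_*$ is the localisation of the reduced presheaves. By the same principle, Lemma~\ref{lem:diagonal} and (S1), the functor $L\delta:\cP_*\to\Sp$ has a fully faithful right adjoint.

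The functor $\delta$ preserves finite products, and so does $L$ by (S2). Let $A\to B$ be a map of $\Omega$-spectra and let $X\to hB$ be any map. As functors of $k$, the spaces $(hA)(S;k)$ and $(hB)(S;k)$ are constant up to equivalence. The diagonal computes the colimit over $k$, and colimits of spaces are universal. So $\delta(X\times_{hB}hA)\simeq\delta X\times_BA$, where both pullbacks are levelwise homotopy pullbacks. Right properness implies that $L$ preserves the latter.

Every $X\in\cP$ lies over the constant functor at $B=X(0)$. The equivalence $\cP_{/B}\simeq\mathrm{Fun}(B,\cP)$ identifies $X$ with a $B$-indexed family in $\cP_*$, compatibly with pullback in $B$. Thus $\cP\simeq\Fam(\cP_*)$, and we put $\Lambda=\Fam(L\delta)$. The adjunction and item (2) follow fibre by fibre.
\end{proof}

A map of presheaves is a \emph{stable equivalence} if $\Lambda$ inverts it. A presheaf is the colimit in $\cP$ of its discrete presheaves of simplices, so
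\begin{equation}\label{eq:lambda}
\Lambda X\simeq\colim_{[n]}\coprod_{b\in X_n(0)}L\delta(X_{n,b}).
\end{equation}

\section{A sheaf condition}
\label{sec:sheaf}

Let $\FI$ be the category of finite sets and injections. We regard a finite set $N$ as the degree $(N;1)$. This defines a symmetric monoidal functor $\FI\to\D$, and so maps
\[
\sigma_N:X(c)\to X(c\otimes N)
\]
that introduce fresh coordinates.

The \emph{Schanuel topos} consists of the functors $\FI\to\mathsf{Set}$ that preserve pullbacks. These are the sheaves for the atomic topology~\cite[A2.1.11]{Elephant}. We write $\mathbf a$ for its sheafification functor.

\begin{defi}
A presheaf $X$ is a \emph{sheaf} if $X(c\otimes-):\FI\to\sSet$ preserves pullbacks for every $c$. The full subcategory of sheaves is denoted $\Sh$.
\end{defi}

Constant presheaves are sheaves, and so is $I$, since in both cases the maps $\sigma_N$ are bijective.

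\begin{lem}\label{lem:reflection}
The inclusion of $\Sh$ in $\PSh$ has a left exact left adjoint $a$, so $\Sh$ is a Grothendieck topos. The formula $X\otimes Y=a(X\odot Y)$ defines a closed symmetric monoidal structure on $\Sh$. Together with $\nat$ it is a bunched structure, whose dull objects are the simplicial sets.
\end{lem}

\begin{proof}
Define $(aX)(c)=\mathbf a(X(c\otimes-))(\emptyset)$. This is left exact and comes with a natural map $\eta:X\to aX$. The functor $N\sqcup-$ identifies $\FI$ with the coslice $N/\FI$, and sheafification commutes with restriction to a slice of a site. Hence $\eta$ exhibits $(aX)(c\otimes-)$ as the sheafification of $X(c\otimes-)$. It follows that $\eta_X$ is invertible exactly when $X$ is a sheaf, and that $\eta_{aX}$ and $a\eta_X$ are invertible. So $a$ is a reflection.

The internal hom for $\odot$ from $yc\times\Delta^n$ to a sheaf $Z$ is $Z(c\otimes-)^{\Delta^n}$, which is a sheaf. Every internal hom into $Z$ is a limit of these, so Day's reflection theorem~\cite{Day} gives the closed monoidal structure. Sheafification leaves the base unchanged and acts fibre by fibre. So~\eqref{eq:fibres} holds also for $\otimes$, and it implies the conditions of Definition~\ref{def:bunched}.
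\end{proof}

By the description of $\mathbf a$, the unit $\eta$ identifies two elements exactly when some $\sigma_N$ does. A subpresheaf $X'\subseteq X$ is \emph{dense} if for every element $x$ some $\sigma_Nx$ lies in $X'$. This is equivalent to $aX'\cong aX$.

\begin{exa}
The only non-degenerate element of $I(S)$ outside the base is its top cell. So a reduced subpresheaf of $I$ is either zero or agrees with $I$ on all large $S$, in which case it is dense. In $\Sh$ the unit therefore has no proper non-zero reduced subobject, and the obstruction described in the introduction disappears.
\end{exa}

\subsection{Sheafification}

The next lemma shows that sheafification can be carried out using dense inclusions only.

\begin{lem}\label{lem:dense}
Every presheaf $X$ has a dense subpresheaf on which $\eta$ is injective.
\end{lem}

\begin{proof}
By Zorn's lemma there is a maximal subpresheaf $X'\supseteq\nat X$ on which $\eta$ is injective. Let $x$ be an element of $X(S;k)$, and let $Y$ be the subpresheaf it generates. Each set $Y(c)_n$ is finite. Let $Y^r\subseteq Y$ agree with $Y$ on degrees with at least $r$ coordinates, and with $\nat Y$ elsewhere. We claim that for large $r$:
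\begin{enumerate}
\item if $y\in Y^r$ and some $\sigma_Ny$ lies in $X'$, then $y\in X'$;
\item $\eta$ is injective on $Y^r$.
\end{enumerate}
These imply that $\eta$ is injective on $X'\cup Y^r$. Then $Y^r\subseteq X'$ by maximality, and so $X'$ is dense.

Up to a bijection of coordinates, a non-degenerate element of $Y$ outside the base has the form $\sigma_My_0$, where $y_0$ is one of the finitely many faces of $x$. By the Eilenberg--Zilber lemma it suffices to prove (1) for such elements. For each $y_0$, the condition $\sigma_My_0\in X'$ either never holds or holds for all large $M$. This proves (1) for large $r$.

For (2), note that a map $f$ of multisimplicial sets is injective if it identifies no non-degenerate element with a different element. Indeed, if $f(y)$ is degenerate then $f(y)=f(sdy)$ for a face $d$ and a degeneracy $s$. So such an $f$ sends non-degenerate elements injectively to non-degenerate ones.

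Suppose then that $\eta y=\eta y'$ in $Y^r$, with $y$ non-degenerate and $y\neq y'$. If $y$ is in the base then $y'$ is not. In that case we pass to the non-degenerate face of which $y'$ is a degeneracy, take the same face of $y$, and exchange the two. So we may assume $y=\sigma_My_0$, with $y_0$ a face of $x$ lying in $Y(c_0)_n$. The element $y'$ is the image of $x$ under a morphism that either is zero or has an injection meeting at most $|S|$ elements of $M$. Hence $(y,y')=\sigma_{M\setminus M_1}(y_1,y_1')$ for a pair in $Y(c_0\otimes M_1)_n$ with $|M_1|\le|S|$. Up to bijection there are finitely many such pairs. For large $r$, each of them that is identified by $\eta$ is identified by $\sigma_N$ whenever $|N|\ge r-2|S|$. This gives $y=y'$, a contradiction.
\end{proof}

\begin{cor}\label{cor:sheafify}
\leavevmode
\begin{enumerate}
\item A map inverted by $a$ is a stable equivalence.
\item If $Y$ is a sheaf and $G\to Y$ has the right lifting property for monomorphisms of presheaves, then so has $aG\to Y$.
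\end{enumerate}
\end{cor}

\begin{proof}
For (1) it suffices to treat $\eta:X\to aX$. Lemma~\ref{lem:dense} gives a common dense subpresheaf of $X$ and $aX$, so it suffices to treat a dense inclusion $X'\subseteq X$. It is bijective on bases, so by~\eqref{eq:lambda} we may assume that $X$ is discrete and reduced. Every element of $X/X'$ is sent to the base point by some $\sigma_N$. So every finite subcomplex of a level of $\delta(X/X')$ is collapsed by some structure map, and $L\delta(X/X')=0$ by (S2). This is the cofibre of $L\delta X'\to L\delta X$.

For (2), take $G'\subseteq G$ as in Lemma~\ref{lem:dense}. Its inclusion extends along the monomorphism $G'\to aG$ to a map $s:aG\to G$ over $Y$. The map $\eta s$ is the identity on a dense subpresheaf of the sheaf $aG$, hence everywhere. So $aG$ is a retract of $G$ over $Y$.
\end{proof}

\subsection{Flatness}

\begin{prop}\label{prop:flat}
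If $X\subseteq Y$ are reduced sheaves, then $\delta X\to\delta Y$ is a flat cofibration. In particular $\delta Y$ is flat.
\end{prop}

\begin{proof}
Fix a degree $(S;k)$ and a simplicial dimension. For $R\subseteq S$, write $Y_R$ for the domain of the map~\eqref{eq:structure} for $Y$. We prove three statements.

First, $Y_R\to Y_S$ is injective. It suffices to add one coordinate $j$. As $m$ varies, the maps $Y(c)\wedge S^1_m\to Y(c\otimes(\{j\};m))$ form a simplicial map out of a wedge of circles. On edges it is $\sigma_{\{j\}}$, which is injective because $Y$ is a sheaf. So the circles are sent to distinct non-degenerate loops, and the map is injective. We regard $Y_R$ as a subset of $Y_S$.

Second, $Y_R=\bigcap_{j\in N}Y_{S\setminus\{j\}}$, where $N=S\setminus R$. Let $y$ be in the intersection and not the base point. For $j\in N$ write $y=t_j^*\sigma_{\{j\}}y_j$ with $t_j:[k_j]\to[1]$ surjective, and choose a section $r_j$ of $t_j$. Put $z=(\prod_jr_j^*)y$, an element of $Y((R;k|_R)\otimes N)$. Operators in different directions commute and $t_j^*r_j^*y=y$, so $y=(\prod_jt_j^*)z$. For the same reason $z$ is in the image of $\sigma_{\{j\}}$ for each $j\in N$. By the sheaf condition $z$ is in the image of $\sigma_N$, so $y\in Y_R$.

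Third, $X_S\cap Y_R=X_R$. If $(\prod_jt_j^*)\sigma_Ny_0$ lies in $X$, then applying the $r_j^*$ shows that $\sigma_Ny_0$ does. A subsheaf contains every element that lies in it locally, so $y_0$ lies in $X$.

By the first two statements, $\colim_{R\subsetneq S}Y_R$ is the union of the $Y_R$ in $Y_S$, and likewise for $X$. By the third, the union for $Y$ meets $X_S$ in the union for $X$. In diagonal degrees this is the injectivity required in (S3).
\end{proof}

\section{A model topos}
\label{sec:topos}

A \emph{type-theoretic model topos}~\cite[Definition 6.1]{Shulman} is a Grothendieck topos with a right proper, cofibrantly generated, simplicial model structure whose cofibrations are the monomorphisms, subject to two conditions. Pullback must preserve tensors with simplicial sets, and the fibrations must arise from a locally representable and relatively acyclic notion of fibred structure. In terms of representing objects, the last condition reads as follows.
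\begin{enumerate}
\item[(F)] To each map $p:X\to Y$ there is assigned a map $\mathbb F(p)\to Y$. The assignment is functorial in pullback squares and sends them to pullback squares. If $\mathbb F(p)\to Y$ has a section then $p$ is a fibration. If $p$ is a fibration then $\mathbb F(p)\to Y$ is a trivial fibration.
\end{enumerate}
The injective model structure on simplicial presheaves is an example~\cite[Section 8]{Shulman}. This section establishes the following theorem.

\begin{thm}\label{thm:topos}
The category $\Sh$ has a model structure with the monomorphisms as cofibrations and the stable equivalences as weak equivalences. It has the following properties.
\begin{enumerate}
\item It is a type-theoretic model topos, and $\Lambda$ exhibits $\PSp$ as its localisation.
\item It is a symmetric monoidal model category, and $\Lambda$ is a symmetric monoidal functor to $\PSp$ with the external smash product.
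\item Both $\times$ and $\otimes$ preserve monomorphisms and weak equivalences in each variable.
\end{enumerate}
\end{thm}

We begin with presheaves. By Proposition~\ref{prop:realisation}, $\Lambda$ is an accessible localisation. So the injective model structure on $\PSh$ has a left Bousfield localisation whose weak equivalences are the stable equivalences. It is combinatorial and simplicial, and it presents $\PSp$~\cite[Section A.3.7]{HTT}. We call its fibrations \emph{stable fibrations}.

Proposition~\ref{prop:realisation}(2) says that stable equivalences are preserved by pullback along fibrations between local fibrant objects. By~\cite[Theorem 9.3]{Bousfield} this has two consequences. The localised structure is right proper. Moreover, an injective fibration $X\to Y$ is a stable fibration exactly when
\begin{equation}\label{eq:cartesian}
X\to Y\times_{H\Lambda Y}H\Lambda X
\end{equation}
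is an equivalence in $\cP$.

\begin{lem}\label{lem:local}
An injective fibration $p:X\to Y$ is a stable fibration if its pullback along every element $yc\times\Delta^n\to Y$ is one.
\end{lem}

\begin{proof}
Write $X_i\to Y_i$ for these pullbacks, indexed by the category of elements of $Y$. They are homotopy pullbacks, and their colimit in $\cP$ is $p$. For an arrow $i\to j$ we have $X_i\simeq Y_i\times_{H\Lambda Y_j}H\Lambda X_j$, and so $\Lambda X_i\simeq\Lambda Y_i\times_{\Lambda Y_j}\Lambda X_j$. Descent in the $\infty$-topos $\PSp$ gives $\Lambda X_i\simeq\Lambda Y_i\times_{\Lambda Y}\Lambda X$. Hence~\eqref{eq:cartesian} is an equivalence over each $Y_i$, and so is an equivalence.
\end{proof}

\begin{lem}\label{lem:descend}
Let $p:X\to Y$ be a map of sheaves, and let $Y'\to Y$ be inverted by $a$. If the pullback of $p$ to $Y'$ is a stable fibration, so is $p$.
\end{lem}

\begin{proof}
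Factor $p$ in $\PSh$ as a trivial cofibration $j:X\to Z$ followed by a stable fibration, and let $j':X'\to Z'$ be the pullback of $j$ to $Y'$. The maps $X'\to X$ and $Z'\to Z$ are inverted by $a$. So $j'$ is a trivial cofibration by Corollary~\ref{cor:sheafify}, and it has a retraction over $Y'$. Since $X$ is a sheaf, the composite $Z'\to X'\to X$ extends uniquely to $Z$. By uniqueness of extensions into sheaves, this extension is a retraction of $j$ over $Y$. So $p$ is a retract of a stable fibration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topos}]
Declare a map of sheaves to be a fibration or weak equivalence if it is a stable one. The functor $a$ preserves monomorphisms, its unit is a stable equivalence, and colimits in $\Sh$ are sheafified colimits of presheaves. So relative cell complexes of sheafified trivial cofibrations are stable equivalences, and the model structure transfers to $\Sh$~\cite[Theorem 11.3.2]{Hirschhorn}. The generating cofibrations are monomorphisms, and every monomorphism lifts against the trivial fibrations. So the cofibrations are the monomorphisms. The adjunction is a Quillen equivalence, because its unit is a weak equivalence at every object. Right properness and the simplicial structure are inherited, since sheaves are closed under limits and cotensors. Tensoring with a simplicial set is the product with a constant sheaf, and pullback preserves it.

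To verify (F), let $\mathbb F$ be the assignment for injective fibrations of presheaves, and let $p:X\to Y$ be a map of sheaves. Let $G(p)\subseteq\mathbb F(p)$ consist of the elements along which $p$ pulls back to a stable fibration. We claim that $aG(p)\to Y$ satisfies (F). It is stable under pullback because $a$ is left exact. If $p$ is a fibration then $G(p)=\mathbb F(p)$, and $aG(p)\to Y$ is a trivial fibration by Corollary~\ref{cor:sheafify}(2).

Conversely, suppose that $aG(p)\to Y$ has a section. Pulling back $\eta:G(p)\to aG(p)$ along it gives a map $Y'\to Y$ that is inverted by $a$ and factors through $G(p)$. The pullback of $p$ to $G(p)$ is an injective fibration by (F) for $\mathbb F$, hence a stable fibration by Lemma~\ref{lem:local}. So $p$ is a fibration by Lemma~\ref{lem:descend}. This proves (1).

Let $X$ and $Y$ be discrete reduced sheaves. The map $\delta X\wedge\delta Y\cong\delta(X\odot Y)\to\delta(X\otimes Y)$ is a stable equivalence by Corollary~\ref{cor:sheafify}. Its domain is the derived smash product by Proposition~\ref{prop:flat}. So $L\delta$ is symmetric monoidal on discrete reduced sheaves. By~\eqref{eq:fibres}, the discrete sheaves are the free coproduct completion of these, as a symmetric monoidal category. The external smash product preserves colimits in each variable, and $\Delta^{\mathrm{op}}$ is sifted. Hence the functor~\eqref{eq:lambda} is symmetric monoidal on $\Sh$. In particular $\otimes$ preserves weak equivalences. So does $\times$, by Proposition~\ref{prop:realisation}.

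Finally, let $f$ and $g$ be monomorphisms of discrete sheaves, and consider their pushout product for $\odot$ over one point of the base of its codomain. It either has empty domain or is the pushout product of two monomorphisms of reduced sheaves, one of which may have zero domain. In the second case it is monic by Proposition~\ref{prop:flat}, (S3) and Lemma~\ref{lem:diagonal}. Since $a$ preserves monomorphisms, pushout products of monomorphisms in $\Sh$ are monic. If one factor is a weak equivalence then so is the pushout product, by two-out-of-three and the previous paragraph. The unit is cofibrant, so (2) and (3) follow.
\end{proof}

The functor $\nat:\Sh\to\sSet$ and the inclusion of $\sSet$ are adjoint on both sides, and both preserve monomorphisms and weak equivalences. So both preserve fibrations.

\section{A family of dependent right adjoints}
\label{sec:dra}

The domain of a linear function type varies over a dull context $B$, so we must control $\otimes_B$ rather than $\otimes$. For any $Z$ over $B$, the functors $-\times_BZ$ and $-\otimes_BZ$ preserve colimits and monomorphisms. Call a map $f$ over $B$ a \emph{fibrewise equivalence} if $b^*f$ is a weak equivalence for every simplex $b:\Delta^n\to B$.

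\begin{lem}\label{lem:fibrewise}
If $B$ is dull and $f$ is a fibrewise equivalence over $B$, then $Y\times_Bf$ and $Y\otimes_Bf$ are weak equivalences for every sheaf $Y$ over $B$.
\end{lem}

\begin{proof}
The class of $Y$ for which this holds is closed under coproducts, pushouts along monomorphisms, and colimits of sequences of monomorphisms. It contains $Z\times\Delta^n$ whenever $Z$ is discrete and the map to $B$ is given by a simplex $b$. Indeed, the two maps are then $Z\times b^*f$ and $Z\otimes b^*f$, and Theorem~\ref{thm:topos}(3) applies. By induction on cells, it contains $Z\times K$ for every map of simplicial sets $K\to B$.

A general $Y$ is the union of its skeleta. The $n$-skeleton is obtained from the previous one by a pushout along the coproduct, over $b\in B_n$, of the inclusions
\[
(Z_b\times\partial\Delta^n)\cup(Z'_b\times\Delta^n)\to Z_b\times\Delta^n .
\]
Here $Z_b$ is the part of $Y_n$ over $b$, and $Z'_b$ is its intersection with the latching object. So the class contains $Y$.
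\end{proof}

\begin{prop}\label{prop:relative}
Let $A\to B$ be a fibration with $B$ dull. For every sheaf $X$ over $B$, the pullback defining $X\otimes_BA$ is a homotopy pullback. Thus $\Lambda(X\otimes_BA)$ is the fibrewise smash product of $\Lambda X$ and $\Lambda A$ over $B$.
\end{prop}

\begin{proof}
Factor the diagonal of $B$ as a weak equivalence $B\to B'$ followed by a Kan fibration $B'\to B\times B$. Form $A'=B'\times_BA$ using the second projection, and regard it as an object over $B$ using the first. For a simplex $b$, the simplicial set $b^*B'$ is the homotopy pullback of $\Delta^n\times B\to B\times B\leftarrow B$. So it is weakly contractible, and $\Delta^n\to b^*B'$ is a weak equivalence. The map $b^*A\to b^*A'$ is its pullback along the fibration $A\to B$. Hence $A\to A'$ is a fibrewise equivalence. By Lemma~\ref{lem:fibrewise}, the map
\[
X\otimes_BA\to X\otimes_BA'\cong(X\otimes A)\times_{B\times B}B'
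\]
is a weak equivalence. Its codomain is the homotopy pullback by right properness.
\end{proof}

\begin{thm}\label{thm:dra}
Let $A\to B$ be a fibration with $B$ dull. The functor $-\otimes_BA:\Sh_{/B}\to\Sh$ has a right adjoint $R_A$, and this adjunction is a Quillen adjunction. In particular, for a fibration $E\to V$ the map $R_AE\to R_AV$ is a fibration. Lifts of a map $\Gamma\otimes_BA\to V$ to $E$ correspond, naturally in $\Gamma$, to lifts of its transpose to $R_AE$.
\end{thm}

\begin{proof}
The functor preserves colimits between locally presentable categories, so it has a right adjoint. It preserves monomorphisms, and it preserves weak equivalences by Proposition~\ref{prop:relative}. The last statement is the adjunction.
\end{proof}

\section{Modelling the tensor type}
\label{sec:tensor}

The tensor of two fibrations need not be a fibration, so the tensor type will be a fibrant replacement. Fibrant replacement is not in general compatible with substitution, but it is in this case.

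\begin{lem}\label{lem:tensor}
Let $B$ be dull, let $A\to B$ and $A'\to\nat A$ be fibrations, and put $T=A\otimes_{\nat A}A'$. Factor $T\to B$ as a trivial cofibration $m:T\to F$ followed by a fibration. Then $\Gamma\times_Bm$ is a trivial cofibration for every $\Gamma\to B$.
\end{lem}

\begin{proof}
Put $C=\nat A$, and let $b$ be a simplex of $B$. The objects $A$, $A'$ and $C$ are all fibrations over $B$, so their pullbacks along $b$ are homotopy pullbacks. By Proposition~\ref{prop:relative}, both $T$ and $b^*T=b^*A\otimes_{b^*C}b^*A'$ compute fibrewise smash products. These commute with base change, so $b^*T$ is a homotopy pullback of $T$. Likewise $b^*F$ is a homotopy pullback of $F$. Hence $m$ is a fibrewise equivalence, and Lemma~\ref{lem:fibrewise} applies.
\end{proof}

For the unit, fix a trivial cofibration $I\to\sph$ with $\sph$ fibrant. By Theorem~\ref{thm:topos}(3), the map $\Gamma\times I\to\Gamma\times\sph$ is a trivial cofibration for every $\Gamma$.

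\section{Universes}
\label{sec:universes}

Let $\kappa$ be an inaccessible cardinal. Call a map of sheaves \emph{small} if every element has fewer than $\kappa$ preimages. Since $\D$ is countable, these are the relatively $\kappa$-presentable maps. By Theorem~\ref{thm:topos} and~\cite[Sections 5 and 6]{Shulman}, for all sufficiently large $\kappa$ there is a small univalent fibration $\tilde U\to U$, with $U$ fibrant, of which every small fibration is a pullback. We also take $\kappa$ large enough that $\sph$ is small and that small objects have small fibrant replacements. The latter holds once $\kappa$ exceeds the total size of a set of generating trivial cofibrations.

\begin{lem}\label{lem:small}
\leavevmode
\begin{enumerate}
\item If $E\to V$ is small, so is $\nat E\to\nat V$.
\item In Theorem~\ref{thm:dra}, if $A\to B$ and $E\to V$ are small, so is $R_AE\to R_AV$.
\item In Lemma~\ref{lem:tensor}, if $A\to B$ and $A'\to\nat A$ are small, the factorisation can be chosen with $F\to B$ small.
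\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is immediate. For (2), consider an element of $(R_AV)(c)_n$ lying over a simplex $b$ of $B$. Its preimages are the lifts to $E$ of a map $a(yc)\otimes b^*A\to V$. The domain has fewer than $\kappa$ elements, so there are fewer than $\kappa$ lifts.

For (3), begin with any factorisation $T\to F_0\to B$. Let $W\to B$ be the fibration of pairs consisting of a code in $U$ and an equivalence between its decoding and $F_0$. By univalence it is a monomorphism in $\PSp$. Over a vertex $b$, the fibre $b^*F_0$ is weakly equivalent to the small object $b^*T$ by Lemma~\ref{lem:tensor}. So it is equivalent to a small fibrant object, and $b$ lifts to $W$. The space $B$ is the colimit of its points, and colimits in $\PSp$ are universal. Hence $W\to B$ is a trivial fibration and has a section. We obtain a small fibration $F_1\to B$ and a weak equivalence $T\to F_1$ over $B$.

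To make this map monic, let $\Omega^T\to B$ be the power object of $T$ in the topos $\Sh_{/B}$. It is a trivial fibration, because power objects are injective. It is small, because $T\to B$ is small and $\kappa$ is inaccessible. Take $F=F_1\times_B\Omega^T$, and map $T$ to the second factor by the singleton map.
\end{proof}

\section{Interpretation}
\label{sec:interp}

By Theorem~\ref{thm:topos} and~\cite[Theorem 6.3 and Appendix A]{Shulman}, $\Sh$ is the category of contexts of a CwF that models homotopy type theory. It has $\Sigma$-types, $\Pi$-types with function extensionality, identity types, sums, natural numbers, $W$-types, pushouts and truncations. For each sufficiently large inaccessible cardinal it has a univalent Tarski universe closed under $\Sigma$-types, $\Pi$-types, identity types and sums.

A type over $\Gamma$ in this CwF is a specified fibration $E\to V$, its \emph{local universe}, together with a map $\Gamma\to V$. Terms are lifts to $E$, and substitution is precomposition. A code $\Gamma\to U$ is decoded as the same map, with local universe $\tilde U\to U$. We can now state our main result.

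\begin{thm}\label{thm:main}
The CwF on $\Sh$ is a model of LHoTT. Every sufficiently large universe has codes for $\nat$, $\multimap$ and $\ten$, with which decoding commutes strictly, and a code whose decoding is isomorphic to $\sph$.

The types over a context $\Gamma$ present the slice $\PSp_{/\Lambda\Gamma}$. Under this identification $\nat$ takes the base space, $\sph$ is the sphere spectrum, $\ten$ is the fibrewise smash product, and $A\multimap-$ is the dependent right adjoint of the fibrewise smash product with $A$.
\end{thm}

\begin{proof}
We use the method of~\cite{LW}. Fix the local universes of the types in the premises of a rule. The remaining data of the premises form a functor of $\Gamma$, and we show that it is represented by some object $G$. We then construct the conclusion once, over $G$, and define all other instances by precomposition. This makes the rule strictly stable under substitution.

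Representability is proved one premise at a time. Suppose the earlier premises are represented by $G$. The context of the next premise is built from $\Gamma\in\Sh_{/G}$ using $\nat$, pullback along fixed maps, and tensor over a dull object with a fixed sheaf. So it is the value at $\Gamma$ of a functor that preserves colimits, and that therefore has a right adjoint. The premise asks for a map from this context to a fixed object, or for a lift of such a map along a fixed fibration. Both are represented using the right adjoint.

\emph{The modality.} If $A$ has local universe $E\to V$, then $G=\nat V$. We take the fibration $\nat E\to\nat V$. The first bijection of~\eqref{eq:dra} holds because $\nat$ is adjoint to itself.

\emph{Linear functions.} Let $A$ and $C$ have local universes $E\to V$ and $E'\to V'$. Put $B=\nat V$, and let $A_0\to B$ be the restriction of $E$. The first premise is a map $\Gamma\to B$, and then $\Gamma\otimes A\cong\Gamma\otimes_BA_0$ naturally in $\Gamma$. So $G=R_{A_0}V'$. Theorem~\ref{thm:dra} gives the fibration $R_{A_0}E'\to G$ and the second bijection of~\eqref{eq:dra}.

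\emph{Tensor and unit.} The premises for $\ten$ depend only on $\nat\Gamma$, so $G$ is dull. Apply Lemma~\ref{lem:tensor} to the generic premises over $G$. This gives the fibration $F\to G$, and $\mathsf{pair}$ is the pullback of $m$. The type $\sph$ and its constructor were chosen in Section~\ref{sec:tensor}. Both constructors are trivial cofibrations in every context.

\emph{Codes.} Suppose that all the premises of one of the rules for $\nat$, $\multimap$ or $\ten$ have local universe $\tilde U\to U$. By Lemma~\ref{lem:small}, the fibration over $G$ can be taken small, so it is the pullback of $\tilde U$ along a map $G\to U$. In this case we use that map to define both the code and the type. The small fibrant object $\sph$ is likewise a pullback of $\tilde U$.

\emph{Pattern matching.} We show by induction on shapes that every pattern, over every context, is a trivial cofibration. The induction hypothesis thus applies also to all pullbacks of a subpattern along substitutions. Case (P1) has been treated. In case (P2), the pattern is $p'$ followed by a pullback of $p$ along a fibration, so right properness applies. In case (P3), reflexivity is a trivial cofibration. In case (P4), the pattern is a retract of $\Gamma\times_{\nat\Gamma}p$.

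In case (P5), put $B=\nat\Gamma$, and write $A$ and $A'$ also for the total objects of these types. The map $q$ is the composite of monomorphisms
\[
P\otimes_{\nat P}P'\longrightarrow P\otimes_{\nat A}A'\longrightarrow A\otimes_{\nat A}A' .
\]
The first is $P\otimes_{\nat P}p'$. By induction $p'$ is a fibrewise equivalence over $\nat P$, so this map is a weak equivalence by Lemma~\ref{lem:fibrewise}. The second is a weak equivalence by Proposition~\ref{prop:relative}. The pullback of $q$ along a simplex of $B$ is a map of the same form, so $q$ is a fibrewise equivalence over $B$. By Lemma~\ref{lem:fibrewise}, $\Gamma\times_Bq$ is a trivial cofibration, and so is its composite with $\mathsf{pair}$.

Now let $G$ represent the premises of the rule for $\mathsf{match}$ at a given shape. These are the types in the pattern, the type $C$ and the term $c$. Over $G$ they form a lifting problem of a trivial cofibration against a fibration. A chosen solution defines $\mathsf{match}$, and the upper triangle of the lifting problem is the computation rule.

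It remains to identify the homotopy theory. Every fibration over $\Gamma$ is a type, with itself as local universe. By right properness, these fibrations present $\PSp_{/\Lambda\Gamma}$. The descriptions of $\nat$ and $\sph$ follow from Proposition~\ref{prop:realisation}, and that of $\ten$ from Proposition~\ref{prop:relative}. The description of $\multimap$ follows by deriving the Quillen adjunction of Theorem~\ref{thm:dra}.
\end{proof}

A map between types is an equivalence in the sense of the type theory exactly when $\Lambda$ inverts it. So the model also validates the stability axiom of~\cite{RFL}, which states that the map from the wedge of two spectra to their product is an equivalence.

\begin{rem}
Let $L_E$ be Bousfield localisation with respect to a spectrum $E$. It is exact and symmetric monoidal, and the families of $E$-local spectra form an $\infty$-topos~\cite{Hoyois}. All the proofs therefore remain valid with $L_EL$ in place of $L$. The same category $\Sh$, with more weak equivalences, thus models LHoTT in parametrised $E$-local spectra. For $E=H\mathbb Q$ this gives local systems of rational chain complexes over arbitrary spaces.
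\end{rem}

\section{Conclusion and future work}
\label{sec:conclusion}

We have constructed a model of LHoTT in parametrised spectra. As in the semantics of ticks, the new operation on contexts is a left adjoint, and abstraction is its dependent right adjoint over a suitable slice. The additional work lay in finding a site on which this left adjoint respects the homotopy theory for all objects.

Three questions remain. The applications in~\cite{Monadology} call for parametrised modules over other commutative ring spectra, such as $H\mathbb C$. Taking modules over a commutative monoid in $\Sh$ is not enough, because the relative tensor product need not preserve monomorphisms. Next, our universes are in Tarski style, and we have not made them cumulative or shown them to be closed under higher inductive types. Finally, an initiality theorem relating Riley's coloured syntax to Definition~\ref{def:model} is still to be written out.

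\end{document}
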